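# Universality and uniqueness of multicritical continuous random trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multicritical continuous random trees (MCRT) of Bouttier, Di Francesco and Guitter were obtained from fine-tuned polynomial models, and recovered from consistency relations by means of an Ansatz. We remove both restrictions. For plane trees with arbitrary real branching weights, we prove that every scaling limit which is neither trivial nor star-like is an MCRT of some real order $k>1$, and that all orders occur. We then find all self-similar factorized solutions of the consistency relations, assuming only that the operators involved are closable. This proves the uniqueness conjectured by these authors for every integer $k\ge3$. For $k=2$ the conjecture fails, and we list all the exceptions.

## 1. Introduction

### 1.1. Motivations

Trees with vertex weights of both signs can escape the universality class of Aldous' Brownian tree [2]. The resulting multicritical exponents go back to [3], and continuously varying exponents were found for unbounded valences in [4,5]. Bouttier, Di Francesco and Guitter [1] described the limit itself. For polynomial models tuned to a critical point of integer order $k$, they computed the limiting distribution of the *history*, the subtree spanned by the root and finitely many marked leaves. These distributions define the MCRT$_k$.

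To support its universality, they also derived the MCRT$_k$ from consistency, scaling and factorization axioms, guessing that the operators attached to branching points are fractional derivatives. They conjectured [1, sect. 3.1] that no other solution has exponential decay.

Much more is known for positive weights. Critical Galton–Watson trees in a stable domain of attraction converge to the stable trees [6,7], also when conditioned on their number of leaves [8], and these limits have fixed-point characterizations [9,10]. Those arguments are probabilistic and do not reach $k>2$.

Our aim is to prove universality in both senses for signed weights.

* In the discrete setting we assume only that a scaling limit exists, and show that it is an MCRT unless it is degenerate (Theorem 2). Nothing is required of the signs or the growth of the branching weights, or of the singularities of the generating function.
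* In the axiomatic setting we dispense with the Ansatz and find all solutions (Theorem 3).

The plan is the following. Sect. 1.2 defines the MCRT of real order. Sects. 2.1 and 2.2 introduce the discrete models and show that every order is reached. The converse occupies sects. 2.3–2.6. The axioms are stated in sect. 3.1, reduced to a difference equation in sect. 3.2, and solved in sects. 3.3 and 3.4. Section 4 lists what remains open.

### 1.2. MCRT of real order: main properties

A *shape* $S$ is a planted plane tree with labeled leaves and no bivalent vertex. If it has $p_i$ branching points of valence $i+1$, its numbers of leaves and of branches are
$$m=1+\sum_{i\ge2}(i-1)p_i,\qquad n=1+\sum_{i\ge2}ip_i .$$
A history is a shape with branch lengths $x_1,\dots,x_n$. The distribution for $m=1$ is the *profile*.

For real $k>1$ put $\beta=1-1/k$ and
$$\gamma_2=\beta/2,\qquad (i+1)\gamma_{i+1}=(i-1-i\beta)\gamma_i , \tag{1.1}$$
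so that $\gamma_i=(-k)^{-i}\binom ki$. We write $\gamma^p=\prod_i\gamma_i^{p_i}$, and similarly for other sequences. Let $\mathcal C$ be the contour that comes from $\infty e^{-\mathrm i\varphi}$, follows the unit circle through $1$ and leaves to $\infty e^{\mathrm i\varphi}$, where $\pi/2<\varphi<\pi$. The MCRT$_k$ gives each history the density $\phi^{(k)}_p(\sum_j x_j)$, where
$$\phi_p^{(k)}(x)=\Gamma(\beta)\,\gamma^p\int_{\mathcal C}\frac{d\zeta}{2\mathrm i\pi}\,\zeta^{(n-1)\beta-m+1}e^{\zeta-x\zeta^\beta}. \tag{1.2}$$
This function is entire. Taking $\varphi$ close to $\pi/2$ shows that it decays exponentially on each ray $|\arg x|<\pi/(2k)$. The Laplace transform of the density in the $n$ lengths is
$$\Xi_S(s)=\Gamma(\beta)\,\gamma^p\int_{\mathcal C}\frac{d\zeta}{2\mathrm i\pi}\,\frac{e^\zeta\,\zeta^{1-m-\beta}}{\prod_j(1+s_j\zeta^{-\beta})}, \tag{1.3}$$
and Hankel's formula gives
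$$\frac1{\Gamma(s)}\int_0^\infty x^{s-1}\phi^{(k)}_p(x)\,dx=\frac{\Gamma(\beta)\,\gamma^p}{\Gamma(\beta(s-n+1)+m-1)} . \tag{1.4}$$

For integer $k$ these are the distributions of [1], with lengths multiplied by $k^\beta$. For $1<k\le2$ they are those of the stable tree with a uniform planar order [6,11]. Valences are bounded exactly when $k$ is an integer.

By (1.4), the $(2m-2)!/(m-1)!$ binary shapes have total weight $(2\beta)^{m-1}(\frac12)_{m-1}/(\beta)_{m-1}$, which is unbounded in $m$ when $k>2$. In that range no finite signed measure on trees can induce the histories, so we formulate convergence shape by shape.

## 2. Scaling limits of discrete models

### 2.1. Models and histories

Give each $(i+1)$-valent vertex of a planted plane tree a real weight $g_i$, $i\geq1$. We assume only $|g_1|<1$, so that sums over trees with a given number of leaves converge absolutely. With a weight $\lambda$ per leaf, the generating function is the formal series solving $T=\lambda+f(T)$, where $f(T)=\sum g_iT^i$. Set
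$$F=f'(T),\qquad U=T'=\frac1{1-F}=\sum_{N\ge0}u_N\lambda^N,\qquad \theta=\lambda\frac d{d\lambda},\qquad V=\frac{\theta U}U .$$
Differentiation shows that the series $C_i=\lambda^{i-1}U^if^{(i)}(T)/i!$ obey
$$C_2=V/2,\qquad (i+1)C_{i+1}=\theta C_i-iVC_i-(i-1)C_i. \tag{2.1}$$

Write $[G]_N$ for the coefficient of $\lambda^N$ in $G$. As in [1, sect. 2.1], a history receives a factor $\lambda$ per marked leaf, $f^{(i)}(T)/i!$ per $(i+1)$-valent branching point, and $F$ per other inner vertex. For trees with $N+1$ leaves, the normalized weight of the history with shape $S$ and lengths $L_j\geq1$ is therefore
$$\rho_N(S;L)=\frac{[U^{1-n}C^pF^{|L|-n}]_N}{(N+1)^{m-1}u_N},\qquad |L|=\sum_jL_j. \tag{2.2}$$

Let $a_N>0$ be nondecreasing and tend to infinity. We say that the model has the *scaling limit* $(\nu_S)$ if, for every shape,
$$\sum_L\rho_N(S;L)\,\delta_{L/a_N}\longrightarrow\nu_S$$
against bounded continuous functions, where $\nu_S$ is a finite signed measure on $[0,\infty)^n$. Here $N$ runs over the values for which some tree has nonzero weight. It is understood that there are infinitely many such values, and that $u_N\ne0$ for the large ones.

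Below, $K$ denotes positive constants that may change from line to line.

### 2.2. Continuum limit at a multicritical point

We first extend the computation of [1] to real orders, using singularity analysis [12].

**Theorem 1.** *Let $k>1$. Suppose that, for some $R,c,\delta>0$, the function $U(R\lambda)$ is holomorphic and zero-free in*
$$\{|\lambda|<1+\delta,\ \lambda\ne1,\ |\arg(1-\lambda)|<\pi/2+\delta\},$$
*and equivalent there to $c(1-\lambda)^{-\beta}$ as $\lambda\to1$. Put $a_N=cN^\beta$. Then $a_N^n\rho_N(S;L)\to\phi_p^{(k)}(x)$ whenever $|L|/a_N\to x$.*

*If also $|F(R\lambda)|<1$ for $|\lambda|\le1$, $\lambda\ne1$, the model has the MCRT$_k$ as its scaling limit.*

*Proof.* Rescale $\lambda$ so that $R=1$. Cauchy's estimates and (2.1) give $C_i=(\gamma_i+o(1))(1-\lambda)^{1-i}$ in any smaller sector. Take $\varphi<\min(\pi/2+\delta,\pi/(2\beta))$. Extract coefficients along $\lambda=1-\zeta/N$, $\zeta\in\mathcal C$, cut off and closed by an arc $|\lambda|=r$, with $r>1$ close to $1$.

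The arc is exponentially negligible when $|L|=O(a_N)$. On the rest of the contour,
$$|\lambda|^{-N}\le Ke^{-|\zeta|/K},\qquad |F|\le e^{-1/(Ka_N)},\qquad F^{|L|-n}\to e^{-x\zeta^\beta}.$$
Dominated convergence gives $u_N\sim a_N/(N\Gamma(\beta))$ and turns (2.2) into (1.2).

Under the additional hypothesis, the bound on $|F|$ holds on the arc too, if $r$ is close enough to $1$. Then $a_N^n|\rho_N(S;L)|\le Ke^{-|L|/(Ka_N)}$ for all $L$, and weak convergence follows. ∎

The first assertion covers the polynomial models of [1] with a single dominant singularity. Both assertions apply, for every real $k>1$, to $g_1=0$ and $g_i=(-1)^i\binom ki/k$ for $i\ge2$. Indeed $U=(1-k\lambda)^{-\beta}$ in that case, and $F(\lambda/k)=1-(1-\lambda)^\beta$ has positive coefficients of sum $1$.

### 2.3. Arbitrary weights

We now turn to the converse.

**Theorem 2.** *Suppose that a model with real weights has a scaling limit whose profile is not $\delta_0$. Then exactly one of the following holds.*

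1. *The limit is star-like: $\nu_S=0$ for every shape with at least two branching points.*
2. *Up to the unit of length, the limit is the MCRT$_k$ for some real $k>1$.*

*In the second case, if $a_N$ is regularly varying, its index is $1-1/k$.*

If only finitely many $g_i$ are nonzero, the limit has bounded valences, so $k$ must be an integer. Thus the list in [1] is complete for polynomial models, apart from degenerate limits.

Cancellations prevent a direct comparison of coefficients, and $U$ may have many dominant singularities. We therefore use Parseval's formula and zoom in at a *random* point of the circle of convergence. Our selection of scales is in the spirit of the Pólya peaks used in Mercerian theorems [13].

Let $\chi_S$ be the Laplace transform of $\nu_S$, and $\chi$ that of the profile. Then $\chi(0)=1$ and $\chi\not\equiv1$. For fixed $s\in[0,\infty)^n$,
$$\Big[\frac{UC^p}{\prod_j(1+\epsilon s_jU)}\Big]_N=N^{m-1}u_N\big(\chi_S(\tau s)+o(1)\big),\qquad\tau=\epsilon a_N, \tag{2.3}$$
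uniformly for $\tau$ in compact subsets of $(0,\infty)$.

To see this, sum (2.2) against $\prod_j(1+\epsilon s_j)^{-L_j}$. As functions of $x=L/a_N$, these test functions converge uniformly to $e^{-\tau s\cdot x}$, and the latter form a compact set in the supremum norm. For each shape, the total variations $\sum_L|\rho_N(S;L)|$ are bounded, by the Banach–Steinhaus theorem. This gives (2.3). At the omitted values of $N$, both sides vanish.

**Lemma.** *The radius of convergence $R$ of $U$ is positive and finite, $\sum|u_N|R^N=\infty$, and $\operatorname{Re}U>1/2$ for $|\lambda|<R$.*

*Proof.* Suppose that $R<\infty$ and $B=\sum|u_N|R^N<\infty$. This includes the case $R=0$. Choose $s>0$ with $\chi(s)\ne1$ and put $\epsilon_N=s/a_N$. By (2.3), there is $K_0$ such that
$$|u_N|\le K_0\Big|\Big[\frac{\epsilon_NU^2}{1+\epsilon_NU}\Big]_N\Big|\qquad(N>N_0).$$
Fix $\epsilon>0$ with $\epsilon(B+3)\le1/2$ and $2K_0\epsilon(B+3)^2\le1$. Enlarge $N_0$ so that $\epsilon_N\le\epsilon$ for $N>N_0$. Let $P_J(r)=\sum_{N\le J}|u_N|r^N$, and choose $r_1>R$ with $P_{N_0}(r_1)\le B+1$.

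If $r\le r_1$ and $P_J(r)\le B+3$, then
$$P_J(r)\le B+1+\frac{K_0\epsilon P_J(r)^2}{1-\epsilon P_J(r)}\le B+2 .$$
By continuity from $r=0$, we get $P_J(r_1)\le B+2$ for all $J$. This contradicts $r_1>R$.

Next, the bound on the total variation of the profile reads $\sum_L|[F^L]_N|\le K|u_N|$ for large $N$. The sum is finite for every $N$, as $|g_1|<1$. Hence $\sum_L|F(\lambda)|^L<\infty$ for $|\lambda|<R$. So $|F|<1$ there, which means $\operatorname{Re}U>1/2$. Liouville's theorem excludes $R=\infty$. ∎

From now on we rescale $\lambda$ so that $R=1$. The coefficients $u_N$ are then bounded, by Carathéodory's inequality. The set
$$\mathcal N=\{N:|u_N|\ge N^{-5/4}\}$$
is infinite, by the lemma.

Let $d\omega$ be the uniform probability on the unit circle. For real $M\ge1$ define
$$\|G\|_M^2=\int|G(\omega e^{-1/M})|^2d\omega=\sum_N|[G]_N|^2e^{-2N/M},$$
$$\Phi(M)=\|\theta^2U\|_M^2,\qquad q(M)=M\Phi'(M)/\Phi(M).$$
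Then
$$\Phi(N)\ge e^{-2}N^{3/2}\qquad(N\in\mathcal N). \tag{2.4}$$
The mean of $N$ under the weights $N^4|u_N|^2e^{-2N/M}$ is $Mq(M)/2$. Jensen's inequality thus gives
$$\|\theta^{2+j}U\|_M\ge(Mq(M)/2)^j\,\Phi(M)^{1/2},\qquad j=0,1,\dots \tag{2.5}$$

Apply (2.3) with $s=0$ to a binary shape with three leaves. This yields $[UV^2]_N=(\kappa+o(1))N^2u_N$ for a real number $\kappa$. Since $\Phi(M)\to\infty$, the function $E=UV^2-\kappa\theta^2U$ satisfies
$$\|E\|_M=o(\|\theta^2U\|_M),\qquad\|\theta E\|_M=o(\|\theta^3U\|_M). \tag{2.6}$$

Finally, the *zoom* of $U$ at the point $\omega$ and scale $M$ is
$$W(\zeta)=U(\omega e^{-\zeta/M})\big/|U(\omega e^{-1/M})| .$$
It belongs to the set $\mathcal W$ of holomorphic functions on $\operatorname{Re}\zeta>0$ with $\operatorname{Re}W\ge0$ and $|W(1)|=1$. This set is compact for locally uniform convergence, and its members have no zeros. Put $v=-W'/W$. The Schwarz–Pick lemma, followed by integration along a hyperbolic geodesic, gives
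$$|v(\zeta)|\le1/\operatorname{Re}\zeta,\qquad|W(1+\mathrm iy)|\le(1+|y|)^2. \tag{2.7}$$
For a zoom we have $V(\omega e^{-\zeta/M})=Mv(\zeta)$.

### 2.4. The star-like case

Assume $\kappa=0$, and let $S$ have at least two branching points.

By (2.1), $M^{1-i}C_i(\omega e^{-1/M})$ is a polynomial without constant term in $v(1),v'(1),\dots$, with coefficients bounded in $M$. By (2.7) and Cauchy's estimates, its fourth power is at most $K\int_{|\zeta-1|<1/2}|v|^4$ in modulus. Moreover $|W|$ is bounded below on that disc. Use this estimate for two factors of $C^p$, bound the other factors by (2.7), and integrate over $\omega$. We obtain
$$\|UC^p\|_M\le KM^{m-3}\|UV^2\|_{2M}=o\big(M^{m-3}\Phi(2M)^{1/2}\big).$$

Choose $M\geq 1$ maximizing $\Phi(M)M^{-1}(1+M/M_0)^{-5}$, which is possible because $\Phi(M)=O(M^5)$. By (2.4), $M\to\infty$ as $M_0\to\infty$. At such a maximum, $q(M)\ge1$ and $\Phi(2M)\le64\,\Phi(M)$. Along these scales, (2.5) gives
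$$\|UC^p\|_M=o(\|\theta^{m-1}U\|_M). \tag{2.8}$$
Comparison with (2.3) shows that $\chi_S(0)=0$.

Now fix $s\in(0,\infty)^n$ and let
$$H_\epsilon=\prod_j(1+\epsilon s_jU)^{-1}-\prod_j(1+2\epsilon s_jU)^{-1}.$$
Since $\operatorname{Re}U>0$, we have $|H_\epsilon|\le K\min(\epsilon|U|,(\epsilon|U|)^{-1})$. Therefore
$$\int_0^\infty\|UC^pH_\epsilon\|_M^2\,\frac{d\epsilon}\epsilon\le K\|UC^p\|_M^2 .$$
For any $A>1$, (2.3) bounds the left side from below by
$$\|\theta^{m-1}U\|_M^2\Big(\int_{1/A}^A|\chi_S(\tau s)-\chi_S(2\tau s)|^2\frac{d\tau}\tau+o(1)\Big).$$
By (2.8) the last integral vanishes. Hence $\chi_S(s)=\chi_S(2^{-j}s)\to\chi_S(0)=0$, and $\nu_S=0$. This is the first alternative of Theorem 2.

### 2.5. Local form of the generating function

Assume now $\kappa\ne0$. From $\theta(UV^2)=2V\theta^2U-UV^3$ we get the identity
$$\kappa^2\theta^3U=(2-\kappa)UV^3-2VE-\kappa\,\theta E .$$
As $|V|\le M$ on the circle of radius $e^{-1/M}$, (2.6) implies
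$$\|\theta^3U\|_M\le K\|UV^3\|_M+o(M\Phi(M)^{1/2})\le KM\Phi(M)^{1/2}. \tag{2.9}$$
By (2.5), $q(M)$ is bounded by a constant $Q$ for $M\ge M_1$.

*Choice of scales.* For large $N\in\mathcal N$ we have $a_N\le N^2$. Indeed $|F|\le r<1$ on $|\lambda|=1/2$, so the profile has total variation $O(N^{5/4}2^Nr^{N^{3/2}})$ on $L>N^{3/2}$. If $a_N>N^2$ infinitely often in $\mathcal N$, the limiting profile would be $\delta_0$.

Write $a_M=a_{\lfloor M\rfloor}$, and equip $[M_1,N/2]$ with the measure $dM/M$, for $N\in\mathcal N$.

* By (2.4), the integral of $q$ is at least $\frac32\log N-O(1)$. So $\{q\ge1\}$ has measure at least $\log N/(2Q)-O(1)$.
* The nonnegative function $\log(a_{2M}/a_M)$ has integral at most $2\log N+O(1)$. So it exceeds $8Q$ on a set of measure at most $\log N/(4Q)+O(1)$.

There is thus a sequence $M\to\infty$ with $q(M)\ge1$ and $a_{2M}\le e^{8Q}a_M$. We work along this sequence.

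*A random zoom.* To $\omega$ associate the pair $(W,b)$, where $W$ is the zoom and $b=|U(\omega e^{-1/M})|/a_M$. Let $\mu_M$ be the image of the measure
$$M^4\Phi(M)^{-1}|U(\omega e^{-1/M})|^2d\omega$$
on the compact space $\mathcal W\times[0,\infty]$. Eqs. (2.5), (2.6) and (2.9) give
$$\int|v(1)|^4d\mu_M\to\kappa^2,\qquad\int|v(1)|^6d\mu_M=\frac{\|UV^3\|_M^2}{M^2\Phi(M)}\ge\frac1K .$$
Recall that $|v(1)|\le1$. For a small fixed $\eta>0$, the mass of the compact set $\{|v(1)|\ge\eta\}$ is therefore bounded and bounded away from zero. Passing to a subsequence, we may assume that:

* the restriction of $\mu_M$ to that set converges weakly to a measure $\mu\ne0$;
* $a_{tM}/a_M$ converges pointwise on $[1,2]$ to a nondecreasing function $a(t)\geq1$;
* the measures $M^4\Phi(M)^{-1}\sum_{M\le N\le2M}|u_N|^2\delta_{N/M}$, of mass at most $e^4$, converge weakly to a measure $\sigma$.

For rational $\zeta\ge1$,
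$$\int\Big|\frac{W'(\zeta)^2}{W(\zeta)}-\kappa W''(\zeta)\Big|^2d\mu_M\le\frac{\|E\|_M^2}{\Phi(M)}\to0 .$$
So $\mu$-almost every $W$ solves $W'^2=\kappa WW''$, that is, $(1/v)'=(1-\kappa)/\kappa$. By (2.7), $v$ cannot be a nonzero constant, so $\kappa\neq1$. Hence
$$W(\zeta)=w\,(\zeta+\zeta_0)^{-\beta},\qquad\beta=\frac\kappa{1-\kappa}. \tag{2.10}$$
Here $\operatorname{Re}\zeta_0\ge0$, and $0<|\beta|\le1$ by (2.7). The value $\beta=-1$ corresponds to no $\kappa$. Finally, $\operatorname{Re}W\ge0$ forces $|\arg w|\le(1-|\beta|)\pi/2$.

### 2.6. Identification of the history distributions

For $h$ smooth and compactly supported in $(0,\infty)$, set
$$\hat h(\zeta)=\int h(t)e^{t\zeta}dt,\qquad\langle h,G\rangle=\int_{\operatorname{Re}\zeta=1}\frac{d\zeta}{2\mathrm i\pi}\,\hat h(\zeta)G(\zeta).$$
The function $\hat h$ decays faster than any power in every left half-plane, and $\langle h,e^{-t\zeta}\rangle=h(t)$ by Fourier inversion.

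For $W\in\mathcal W$ define $c_2=v/2$ and $(i+1)c_{i+1}=-c_i'-ivc_i$. For a zoom, (2.1) and (2.7) give, uniformly on $\operatorname{Re}\zeta=1$,
$$M^{1-i}C_i(\omega e^{-\zeta/M})=c_i(\zeta)+O(1/M).$$

Choose a countable dense set $\mathcal T\subset(1,2)$ of points at which $a$ is differentiable and $\sigma$ has no atom. Fix $t\in\mathcal T$, a shape $S$ and a positive rational vector $s$. Let $h_\delta$ be a smooth probability density on $[t-\delta,t+\delta]\subset(1,2)$, bounded by $1/\delta$. By (2.7), the quantity
$$D_\delta(W,b)=\Big\langle h_\delta,\ \frac{Wc^p}{\prod_j(1+s_jbW)}-t^{m-1}\chi_S(a(t)s)\,W\Big\rangle$$
is continuous on $\mathcal W\times[0,\infty]$. The fraction is read as $0$ when $b=\infty$.

For a zoom, $bW=U/a_M$. Applying (2.3) with $\epsilon=1/a_M$ gives
$$D_\delta=\frac{\sum_Nh_\delta(N/M)\,e_N\,u_N\,\omega^N}{|U(\omega e^{-1/M})|}+O(1/M),$$
where
$$e_N=(N/M)^{m-1}\chi_S(sa_N/a_M)-t^{m-1}\chi_S(a(t)s)+o(1)$$
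does not depend on $\omega$. Since $a$ is differentiable at $t$, we have $|e_N|\le K\delta+o(1)$ in the range of the sum, with $K$ independent of $\delta$. Use Parseval's formula and let $M\to\infty$. This yields
$$\int|D_\delta|^2d\mu\le K\sigma([t-\delta,t+\delta])\longrightarrow0\qquad(\delta\to0). \tag{2.11}$$

For $W$ as in (2.10), we can also compute $D_\delta$ directly. We use (1.1) and (1.3) as definitions for the present value of $\beta$. Then $c_i=\gamma_i(\zeta+\zeta_0)^{1-i}$. Shift $\zeta$ by $\zeta_0$ and deform the line of integration into $\mathcal C$. No pole is met, because $|\arg(w\zeta^{-\beta})|\le\varphi$ for $|\arg\zeta|\le\varphi$. Exchanging the two integrals and rescaling $\zeta$, we find
$$\lim_{\delta\to0}D_\delta=\frac{w\,e^{-t\zeta_0}\,t^{m-2+\beta}}{\Gamma(\beta)}\Big(\Xi_S(bwt^\beta s)-\chi_S(a(t)s)\Big).$$
By (2.11) and Fatou's lemma, this vanishes $\mu$-almost everywhere. There are countably many triples $(t,S,s)$ and $\mu\ne0$. So a single pair $(b,w)$ satisfies
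$$\chi_S(a(t)s)=\Xi_S(bwt^\beta s) \tag{2.12}$$
for all of them, hence for all positive $s$ by continuity.

It remains to determine the parameters, for which we take $m=1$.

* The values $b=0$ and $b=\infty$ would give $\chi\equiv1$ and $\chi\equiv0$ on $(0,\infty)$. Both are excluded.
* If $t^\beta/a(t)$ took two values on $\mathcal T$, then $\chi$ would be invariant under a nontrivial dilation, hence equal to $\chi(0)=1$. So $a(t)$ is proportional to $t^\beta$ on $\mathcal T$. Monotonicity forces $\beta>0$, and the claim on regular variation follows.
* Put $\ell=bwt^\beta/a(t)\neq0$. Then $\chi(s)=1-\ell s\,\Gamma(\beta)/\Gamma(2\beta)+O(s^2)$, so $\ell$ is real. As $\operatorname{Re}w\ge0$, it is positive.

Finally, if $\beta=1$, the shape with $m=2$ would have $\chi_S(s,s,s)=\frac14(2-\ell s)e^{-\ell s}$. This is unbounded on $\operatorname{Re}s\geq0$, which is impossible for a finite measure.

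Thus $0<\beta<1$ and $\chi_S(s)=\Xi_S(\ell s)$ for every shape. Theorem 2 is proved, with $k=1/(1-\beta)$. ∎

## 3. MCRT: uniqueness in the continuous formulation

### 3.1. Axioms

Following [1, sect. 3.1], consider real history densities $\phi_p(\sum_jx_j)$, with profile $\rho=\phi_0$. Let $e_i$ denote the unit vectors and $I\phi(x)=\int_x^\infty\phi$. The axioms are as follows.

**(A) Decay.** We have $\int\rho=1$ and $\int e^{\epsilon x}|\rho|<\infty$ for some $\epsilon>0$. For each $p$, $\int x^{s-1}|\phi_p|<\infty$ for all large $s$.

**(B) Consistency** under the addition of a leaf:
$$\phi_p=2x\,I\phi_{p+e_2}+\sum_{j\ge2}(j+1)p_j\,I\phi_{p-e_j+e_{j+1}} .$$

**(C) Factorization and scaling.** There are linear operators $O_i$, on the span of the dilates of the $\phi_p$, and a fractal dimension $d>0$ such that, for $\Lambda>0$,
$$O_i\phi_p=\phi_{p+e_i},\qquad O_i[\phi(\Lambda\,\cdot)]=\Lambda^{\alpha_i}(O_i\phi)(\Lambda\,\cdot),\qquad\alpha_i=i-(i-1)d .$$

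The setting of [1] is that in which $O_i=0$ beyond some index. We allow unbounded valences too.

No continuity of the $O_i$ is specified in [1]. Some is necessary, as sect. 3.4 shows, and we use a weak form. Say that $\psi_j\to\psi$ if $\int x^{s-1}|\psi_j-\psi|\to0$ for all large $s$.

**(D) Closability.** If $\psi_j\to0$ and $O_i\psi_j\to\psi$, then $\psi=0$.

This holds whenever $O_i$ is continuous with values in distributions on $(0,\infty)$, as are differential operators and Weyl fractional derivatives.

**Theorem 3.** *Assume (A)–(D). If $O_3=0$, put $k=2$. Otherwise $d>1$ and $d\ne2$, and we put $k=d/(d-1)$. Then, up to the unit of length,*
$$\phi_p(x)=\sum_{|j|<d/(4k)}w_j\,\Lambda_j^{n}\,\phi_p^{(k)}(\Lambda_jx),\qquad\Lambda_j=e^{2\mathrm i\pi j/d}, \tag{3.1}$$
*where $j$ runs either over $\mathbb Z$ or over $\mathbb Z+\frac12$, with $w_{-j}=\overline{w_j}$ and $\sum w_j=1$. Conversely, all these families satisfy (A)–(D).*

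When $d\le2k$, only $j=0$ is possible. This has three consequences.

* **If the largest valence is $k+1$, with $k\ge3$, then $d=k/(k-1)$ and the MCRT$_k$ is the only solution.** This is the conjecture of [1].
* For binary trees, the Brownian tree is the only solution if and only if $d\le4$.
* For unbounded valences, the MCRT$_k$ is the only solution if and only if $k\ge3/2$.

### 3.2. Difference equation for the profile

Set $G_p(s)=\Gamma(s)^{-1}\int x^{s-1}\phi_p\,dx$. The identities below hold between meromorphic functions, for $\operatorname{Re}s$ large. Axiom (B) becomes
$$G_p(s)=2s\,G_{p+e_2}(s+2)+\sum_j(j+1)p_j\,G_{p-e_j+e_{j+1}}(s+1). \tag{3.2}$$

The operator $\tilde O=x^{\alpha_i}O_i$ commutes with dilations. Let $\phi\star\psi=\int\phi(\cdot/y)\psi(y)\,dy/y$. Approximating this integral by finite sums of dilates of $\phi_p$ shows that $(\phi_p\star\rho,\ (\tilde O\phi_p)\star\rho)$ is a limit of points of the graph of $\tilde O$. By symmetry, so is $(\phi_p\star\rho,\ \phi_p\star\tilde O\rho)$. By (D), the second components agree. Taking Mellin transforms,
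$$G_{p+e_i}(s)=r_i(s)\,G_p(s-\alpha_i),\qquad r_i(s)=\frac{G_{e_i}(s)}{G_0(s-\alpha_i)} . \tag{3.3}$$

Eq. (3.2) at $p=0$ determines $r=r_2$ from $G_0$, and shows that $r\not\equiv0$. At $p=e_j$, it determines $r_{j+1}$ from $G_0$, $r$ and $r_j$. Thus *a solution is determined by $\rho$ and $d$*.

Let $H_l=G_{le_2}$. Since $2-\alpha_2=d$ and $1-\alpha_3=d-\alpha_2$, eqs. (3.2) and (3.3) give
$$\frac{H_l(s)}{H_l(s+d)}=2s\,r(s+2)+l\,B(s),\qquad B(s)=\frac{3r_3(s+1)}{r(s+d)} . \tag{3.4}$$
Insert $H_{l+1}(s)=r(s)H_l(s-\alpha_2)$ in (3.4) at $l+1$, and compare the coefficients of $l$ and the constant terms:
$$B(s)\,r(s+d)=r(s)\,B(s-\alpha_2), \tag{3.5}$$
$$B(s)=2(s-\alpha_2)\,r(s)-2s\,r(s+2). \tag{3.6}$$
Computing $G_{e_2+e_3}(s+1)$ from (3.3) in the two possible orders also gives
$$B(s)\,r(s+d)=r(s+1)\,B(s-\alpha_2). \tag{3.7}$$

*Case $O_3\ne0$.* Then $B\not\equiv0$, and (3.5), (3.7) show that $r$ has period $1$. Eq. (3.6) reads $B=-2\alpha_2r$, so $d\ne2$. Put $\beta=1/d$ and $\Omega(s)=\Gamma(\beta s)G_0(s)$. Eq. (3.4) at $l=0$ becomes
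$$\Omega(s)=2d\,r(s)\,\Omega(s+d).$$

*Case $O_3=0$.* Then $B=0$, and (3.6) says that $\tilde r(s)=r(s)\Gamma(s/2)/\Gamma((s-\alpha_2)/2)$ has period $2$. Put $\beta=1/2$ and define $\Omega$ as before. Eq. (3.4) at $l=0$ becomes
$$\Omega(s)=4\tilde r(s)\,\Omega(s+d).$$

In both cases, on $\operatorname{Re}s>1$,
$$\mathcal M(s):=\int_0^\infty x^{s-1}\rho\,dx=\frac{\Gamma(s)}{\Gamma(\beta s)}\,\Omega(s),\qquad\Omega(s+d)=P(s)\,\Omega(s), \tag{3.8}$$
where $P$ is meromorphic on $\mathbb C$ with period $2$.

### 3.3. Solution of the difference equation

*The function $P$ has no zero or pole.* Otherwise $\mathcal M$ would vanish on a progression $s_0,s_0+2,\dots$ with $\operatorname{Re}s_0>1$. By (A), the function $\xi\mapsto\int x^{s_0-1}\rho(x)\cos(\xi x)\,dx$ is analytic near the real axis. All its Taylor coefficients at $0$ would vanish, forcing $\rho=0$.

*The function $P$ is constant.* Fix $\varrho\ge\max(8,2d)$. In the strip $1<\operatorname{Re}s<1+10\varrho$, the function $\mathcal M$ is bounded. So $u=\log(K/|\mathcal M|)$ is nonnegative and superharmonic there.

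For $l\in\mathbb Z$, let $\Delta_l$ be the disc with radius $\varrho$ and center $1+5\varrho+\mathrm il\varrho$. The disc of radius $3\varrho$ around any point of $\Delta_l$ lies in the strip and contains $\Delta_{l\pm1}$. The mean value inequality therefore gives
$$\int_{\Delta_{l\pm1}}u\le9\int_{\Delta_l}u,\qquad\text{hence}\qquad\int_{\Delta_l}u\le K9^{|l|}.$$
By (3.8) and Stirling's formula,
$$\log|P(s)|=u(s)-u(s+d)+O(\log|s|).$$
The left side is harmonic. It is thus $O(9^{|l|})$ on the concentric disc of radius $\varrho/4$, which contains a full horizontal period.

Write $s=x+\mathrm iy$. For $j\ne0$, the $j$-th Fourier coefficient of $\log|P|$ in $x$ is a combination of $e^{\pm\pi jy}$. It must vanish, because $e^{\pi\varrho}>9$. The remaining coefficient is affine in $y$, and it is even since $\rho$ is real. So $P$ is a nonzero real constant.

*The remaining freedom.* The change of unit $\phi_p\mapsto\ell^n\phi_p(\ell\,\cdot)$ preserves the axioms, up to constant factors in the $O_i$, and multiplies $P$ by $\ell^{-d}$. We may thus take $P=\pm1$. Then $\Omega$ extends to an entire function, with a Fourier series
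$$\Omega(s)=\Gamma(\beta)\sum_jw_j\Lambda_j^{1-s}.$$
Here $j\in\mathbb Z$ if $P=1$, and $j\in\mathbb Z+\frac12$ if $P=-1$.

For $2\le x\le2+d$ and $|y|\ge1$, Stirling's formula gives
$$|\Omega(x+\mathrm iy)|\le K\,|\mathcal M(x+\mathrm iy)|\,|y|^{(\beta-1)x}e^{(1-\beta)\pi|y|/2}.$$
By the Riemann–Lebesgue lemma, $\mathcal M(x+\mathrm iy)\to0$ boundedly as $|y|\to\infty$. Compute $w_j$ on a horizontal period and let $y\to\pm\infty$. This shows that $w_j=0$ unless $2\pi|j|/d<(1-\beta)\pi/2$.

Since $\rho\ne0$, we must have $\beta<1$, and the condition reads $|j|<d/(4k)$. Reality and normalization of $\rho$ give the conditions on the $w_j$. By (1.4), $\rho$ is the profile of (3.1).

### 3.4. Existence and examples

It remains to check that (3.1) satisfies the axioms. As $\rho$ and $d$ determine a solution, this also establishes (3.1) for all $p$.

We have $|\arg\Lambda_j|<\pi/(2k)$, so (A) holds and the rays of integration may be rotated. This gives
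$$G_p(s)=\frac{\Gamma(\beta)\gamma^p}{\Gamma(z)}\sum_jw_j\Lambda_j^{n-s},\qquad z=\beta(s-n+1)+m-1 .$$
Each term on the right of (3.2) has the same value of $n-s$ as the left side, and has $z+1$ in place of $z$. By (1.1), eq. (3.2) reduces to the identity
$$z=\beta s+\sum_jp_j(j-1-j\beta).$$
So (B) holds.

All the $\Lambda_j^d$ equal the same sign $\varepsilon$. Hence (3.3) holds with $r_i=\varepsilon^{i-1}\gamma_i$ when $\beta d=1$. When $k=2$ it holds with
$$r_2(s)=\frac{\varepsilon\,\Gamma((s-\alpha_2)/2)}{4\,\Gamma(s/2)},\qquad r_i=0\quad(i\ge3).$$
These multipliers define linear operators satisfying (C). They satisfy (D) because $\psi_j\to\psi$ implies pointwise convergence of Mellin transforms. Theorem 3 is proved. ∎

For instance, take $k=2$, $d=6$ and $\Lambda=e^{\mathrm i\pi/6}$. In a suitable unit,
$$\phi_p(x)=2^{-p_2}\operatorname{Re}\big(\Lambda^{2p_2+2}xe^{-\Lambda^2x^2/2}\big),\qquad O_2=-\tfrac12(xI)^2$$
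is a solution. This is easily checked directly, since $xI$ multiplies $xe^{-\Lambda^2x^2/2}$ by $\Lambda^{-2}$. Its profile is
$$\rho(x)=xe^{-x^2/4}\cos\Big(\frac{\sqrt3}4x^2-\frac\pi3\Big),$$
so it is a counterexample to uniqueness at $k=2$.

Axiom (D) cannot be dropped, for any $k$. The mixture
$$\phi_p(x)=e^{-1}\sum_{j\ge0}\frac{2^{jn}}{j!}\,\phi_p^{(k)}(2^jx)$$
satisfies (A) and (B), and is not of the form (3.1). It can be written $\phi_p=\gamma^p\psi_{n,m}$, where $\psi_{n,m}$ has normalized Mellin transform $\Gamma(\beta)\exp(2^{n-s}-1)/\Gamma(z)$.

The dilates of the $\psi_{n,m}$ are linearly independent. Indeed, the double exponentials separate the values of $n$ as $s\to-\infty$. At fixed $n$, the functions $1/\Gamma(z)$ are a common factor times polynomials of distinct degrees. One may therefore simply define
$$O_i[\psi_{n,m}(\Lambda\,\cdot)]=\gamma_i\Lambda^{\alpha_i}\psi_{n+i,m+i-1}(\Lambda\,\cdot),$$
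and (C) holds.

## 4. Conclusion

The stable trees and the multicritical trees of [1] belong to one family, indexed by $k>1$. This family exhausts the non-degenerate scaling limits of plane trees with real vertex weights, conditioned on their number of leaves. The axioms of [1], with closable operators, characterize its members of integer order $k\ge3$. They also admit solutions built from complex dilations, but by Theorem 2 none of these is the scaling limit of such a model.

Two points remain open. We have not classified the star-like limits. We also do not know whether Theorem 2 holds for normalizations $a_N$ that are not equivalent to a monotone sequence. Monotonicity was used only in sects. 2.5 and 2.6.
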